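\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathbb{A}}
\newcommand\F{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\G{\mathcal{G}}
\newcommand\oo{\mathcal{O}}
\newcommand\g{\mathfrak{g}}
\newcommand\Ra{\mathfrak{R}}
\newcommand\La{\mathfrak{L}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[On genera containing indecomposable models]
{On genera containing infinitely many indecomposable group models
over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
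\maketitle

{\footnotesize\textbf{MSC Numbers (2020): 14H60-11R58 (primary),
20G30-20E42-16H10 (secondary)}}

\begin{abstract}
By a theorem of Arenas-Carmona and Bravo, a genus of Eichler orders on a
projective curve over a finite field has finitely many non-split conjugacy
classes precisely when its level is multiplicity free. We extend this result
to all integral models of all isotropic simple adjoint groups, in every
characteristic. A genus has finitely many indecomposable classes if and only
if either it has none, or its local models have the same cocharacters as
parahoric group schemes. The first case can occur only on the projective
line. The local condition means parahoric for split groups, but it is weaker
in general. We also estimate the number of non-split classes, and we make the
results explicit for orders in central simple algebras.
\end{abstract}

\section{Introduction}\label{intro}

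Let $X$ be a smooth, projective, geometrically connected curve of genus $g$
over a finite field $\F$. Let $K$ be its function field and $\A$ its adele
ring. An $X$-order in $\mathbb{M}_2(K)$ is split if it has a non-trivial
idempotent as a global section. Hijikata \cite{Hijikata} identified the local
split orders with the Eichler orders. Globally, Eichler orders need not be
split, and Arenas-Carmona and Bravo measured this failure as follows
\cite[Thms.~1.2 and 1.3]{AB}:
\begin{quote}
\textbf{Theorem AB:} \emph{The non-split Eichler orders of level $D$ form
finitely many conjugacy classes if and only if the divisor $D$ is multiplicity
free. When $X=\mathbb{P}^1$, there are none if and only if $D$ is a sum of at
most two different points of degree one.}
\end{quote}
In this work we replace $\PGL_2$ by an arbitrary simple group, and Eichler
orders by arbitrary integral structures.

Throughout, $G$ is a $K$-simple adjoint semisimple group of $K$-rank
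$r\geq1$. It need not be quasi-split, nor split over a tame extension. A
\emph{model} of $G$ is a smooth affine $X$-group scheme $\G$ with connected
fibers and generic fiber $G$. Its completion at a place $v$ is a group scheme
$\G_v$ over the ring of integers $\oo_v$ of $K_v$. For $a\in G(\A)$, we write
$a\G$ for the model whose completions are $a_v\G_va_v^{-1}$. These models form
the \emph{genus} of $\G$, and the $G(K)$-orbits in the genus are its
\emph{classes}.

A \emph{cocharacter of $\G$} is a $K$-homomorphism $\Gm\to G$ that extends to
$\G$, and a \emph{torus of $\G$} is a $K$-split torus in $G$ all of whose
cocharacters do so. Cocharacters of $\G_v$ are defined likewise over $K_v$.
The \emph{split rank} of $\G$ is the largest dimension of a torus of $\G$. The
model is \emph{split} if its split rank is $r$, and \emph{indecomposable} if
its split rank is $0$. For $r=1$, indecomposable means non-split.

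\begin{example}\label{exorders}
Let $\Delta$ be a central division $K$-algebra, and let $n\geq2$. An $X$-order
$\Ra$ of maximal rank in $\mathbb{M}_n(\Delta)$ defines a model $\Ra^*/\Gm$ of
$\PGL_n(\Delta)$. This model is split when $\Ra(X)$ contains $n$ non-zero
orthogonal idempotents, and indecomposable when $\Ra(X)$ contains no
non-trivial idempotent (cf.\ \S\ref{orders}). For $\mathbb{M}_2(K)$, the
parahoric models come from the Eichler orders of multiplicity free level.
\end{example}

This example suggests that finiteness should characterize parahoric models.
That fails in two ways, as Examples \ref{exquat} and \ref{exnone} show. We
say that $\G_v$ is \emph{weakly parahoric} if it has the same cocharacters as
some parahoric group scheme of $G_{K_v}$, and that $\G$ is weakly parahoric if
this holds at every place. This is a property of the genus. In these terms,
the main result is the following:

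\begin{theorem}\label{t1}
Let $\G$ be an arbitrary model of $G$.
\begin{enumerate}
\item If $\G$ is weakly parahoric, its genus contains only finitely many
indecomposable classes.
\item Otherwise, its genus contains either no indecomposable class or
infinitely many.
\item If $g\geq1$ or $r=1$, the number of indecomposable classes is finite if
and only if $\G$ is weakly parahoric.
\item If $G$ splits over $K_v$, then $\G_v$ is weakly parahoric if and only
if it is parahoric.
\end{enumerate}
\end{theorem}

The same local condition governs the proportion of non-split classes, on
every curve. Set $h(\G)=\dim_\F H^0(X,\Lie\G)$. Let $N_s(T)$ be the number of
classes in the genus having split rank at most $s$ and satisfying $h\leq T$.

\begin{theorem}\label{t2}
As $T\to\infty$, we have $N_r(T)\asymp T^r$. If $\G$ is weakly parahoric, then
$N_s(T)=O(T^s)$ for $0\leq s\leq r$. Otherwise $N_{r-1}(T)\asymp T^r$. In
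particular, the non-split classes have density zero if and only if $\G$ is
weakly parahoric.
\end{theorem}

\begin{theorem}\label{t3}
The genus of $\G$ contains only finitely many non-split classes if and only if
one of the following holds:
\begin{enumerate}
\item $r=1$ and $\G$ is weakly parahoric.
\item Every model in the genus is split.
\end{enumerate}
In case (2), $X\cong\mathbb{P}^1$ and $\G$ is weakly parahoric. When $G$ is
split, (2) holds if and only if $X\cong\mathbb{P}^1$, and $\G$ is parahoric
and is reductive outside a set of at most two points of degree one.
\end{theorem}

To state the result for orders, write
$\mathbb{M}_n(\Delta)\otimes K_v=\mathbb{M}_m(\Delta_v)$, where $\Delta_v$ is a
division algebra with maximal order $\mathfrak{O}$ and maximal ideal
$\mathfrak{P}$. Let $\Ra^0_v$ be the order of matrices with entries in
$\mathfrak{O}$ above the diagonal, in $\oo_v+\mathfrak{P}$ on the diagonal, and
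in $\mathfrak{P}$ below it.

\begin{theorem}\label{t4}
In the notation of Example \ref{exorders}, the model $\Ra^*/\Gm$ is weakly
parahoric if and only if $\Ra_v$ contains a conjugate of $\Ra_v^0$ for every
$v$. At places where $\Delta$ splits, this says that $\Ra_v$ is hereditary.
Theorems \ref{t1}--\ref{t3} apply to the conjugacy classes of orders in the
genus of $\Ra$.
\end{theorem}

For parahoric models, part (1) of Theorem \ref{t1} is in substance a known
consequence of reduction theory \cite{Harder1}, going back to Serre
\cite{trees} for $\PGL_2$. In fact, absolutely indecomposable objects with
parabolic or parahoric structure have been counted by Schiffmann
\cite{Schiffmann} and by Dobrovolska, Ginzburg and Travkin \cite{DGT} for
$\GL_n$, and by Jakob and Yun \cite{JY} for groups defined over $\F$, with
restrictions on $\F$. The split maximal orders in $\mathbb{M}_n(K)$ are located
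in a quotient of the Bruhat-Tits building by Arenas-Carmona, Bravo and
Saavedra \cite{ABS}. Our contribution is the exact local condition and the
converse statements. The closest characterization of parahoric models that we
know is due to Richarz \cite{Richarz}, who showed that they are those whose
affine Grassmannian is ind-proper.

The proof of Theorem AB in \cite{AB} examines the cusps of a quotient graph,
and \S\ref{cusps} follows that idea. In higher rank a second tool is needed to
carry one indecomposable class into the cusps, namely a minimal degeneration
of it (\S\ref{degen}). Such degenerations are familiar in the theory of
modules \cite{Bongartz}. We control them by means of state polytopes
\cite{BM}.

\begin{remark}
Two questions on $\mathbb{P}^1$ are not answered here. We do not list the
genera having no indecomposable class, and, when $G$ is not split, we do not
list those in case (2) of Theorem \ref{t3}.
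\end{remark}

\section{Completions and cocharacters}\label{prelim}

Cocharacters are written additively. A cocharacter $\lambda$ of $G$ defines a
parabolic subgroup $P(\lambda)=Z(\lambda)\ltimes U(\lambda)$, where
$Z(\lambda)$ is the centralizer of $\lambda$, and the Lie algebra of
$U(\lambda)$ is the sum of the positive weight spaces $\g_i$ of $\g=\Lie G$.
For any smooth affine group scheme $H$ with a cocharacter, the analogous
subgroups $P_H(\lambda)$ and $U_H(\lambda)$ are smooth and closed, the latter
has connected unipotent fibers, and $U_H(\lambda)P_H(-\lambda)$ is open in
$H$. Over a field, a surjection of smooth affine groups induces a surjection
on the subgroups $U$. See \cite[2.1.8--2.1.9]{CGP}.

The group $U(\lambda)$ is split unipotent, with a filtration whose quotients
are the vector groups $\g_i$. Thus, for $i>0$ and $y\in\g_i$, some rational
point of $U(\lambda)$ acts in every representation as $1+y$ plus terms of
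weight larger than $i$. We write $\lambda'\sim\lambda$ if $\lambda'$ is
conjugate to $\lambda$ by a rational point of $P(\lambda)$, or equivalently of
$U(\lambda)$. Since $G$ is $K$-simple, a non-zero $K$-cocharacter has a
non-zero component in every geometric simple factor.

Let $L$ be a lattice, over $X$ or over a discrete valuation ring, in a
representation $V$ of $G$. Let $p_i$ be the projection on the
$\lambda$-weight space $V_i$. Set
$$L_{\geq i}=L\cap V_{\geq i},\qquad \gr_\lambda^iL=p_i(L_{\geq i}),\qquad
\gr_\lambda L=\bigoplus_i\gr^i_\lambda L\subseteq V.$$
We say that $\lambda$ \emph{grades} $L$ if every $p_i$ preserves $L$, i.e., if
$\gr_\lambda L=L$. The following properties are immediate:
\begin{enumerate}
\item[(G1)] $\gr_\lambda(wL)=\gr_\lambda L$ for $w\in U_{\GL(V)}(\lambda)$, and
$\gr_\lambda(zL)=z\gr_\lambda L$ if $z$ centralizes $\lambda$. Here $w$ and
$z$ may be local, global or adelic.
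\item[(G2)] If $\mu$ grades $L$ and commutes with $\lambda$, it grades
$\gr_\lambda L$.
\item[(G3)] Locally, $L=w\gr_\lambda L$ for some $w\in U_{\GL(V)}(\lambda)$,
since the filtration of $L$ splits.
\item[(G4)] If $\lambda$ and $w\lambda w^{-1}$ both grade $L$, where
$w\in U_{\GL(V)}(\lambda)$, then $w^{-1}L=\gr_\lambda(w^{-1}L)=L$.
\end{enumerate}

By \cite[Thm.~1.1]{Broshi}, there are a vector bundle $\Lambda$, a
representation $\mathcal{W}$ of $\GL(\Lambda)$ on a vector bundle, and a line
subbundle $\ell\subseteq\mathcal{W}$, such that $\G$ is the stabilizer of
$\ell$ in $\GL(\Lambda)$. The same holds over $\oo_v$. Let $V$ be the generic
fiber of $\Lambda$. Then the cocharacters of $a\G$ are the cocharacters of $G$
that grade $a\Lambda$. In particular, the cocharacters of $\G$ in a given split
torus $S$ are the lattice points of a subspace of $X_*(S)\otimes\mathbb{Q}$.

A cocharacter $\lambda$ of $G$ is \emph{admissible} at $v$, for $\G$, if
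$\lambda\sim\lambda'$ over $K_v$ for some cocharacter $\lambda'$ of $\G_v$.
This condition is unchanged if $\G$ is replaced by $a\G$ with
$a\in P(\lambda)(\A)$. The next lemma is an explicit form of the splitting
theorem for filtered fiber functors, cf.\ \cite{Ziegler}.

\begin{lemma}\label{strict}
There is an exact sequence $0\to E'\to E\to E''\to0$ of representations of
$\G$ on vector bundles with the following property: a $K$-cocharacter
$\lambda$ is admissible at $v$ if and only if $E_{\geq i}\to E''_{\geq i}$ is
surjective at $v$ for every $i$.
\end{lemma}

\begin{proof}
Set $\mathcal{N}=\mathcal{H}om(\ell,\mathcal{W}/\ell)$, and let
$\varphi:\mathcal{E}nd(\Lambda)\to\mathcal{N}$ be given by the Lie algebra
action. On every fiber, the kernel of $\varphi$ is the Lie algebra of $\G$. As
$\G$ is smooth, the image $\mathcal{I}$ of $\varphi$ is a subbundle. We take
the direct sum of the sequences
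$$0\to\Lie\G\to\mathcal{E}nd(\Lambda)\to\mathcal{I}\to0\quad\text{and}\quad
0\to\mathcal{I}\to\mathcal{N}\to\mathcal{N}/\mathcal{I}\to0.$$
If $\lambda$ is admissible, its filtrations come from a grading of these
sequences at $v$, and surjectivity follows.

Conversely, assume surjectivity. We work over $\oo_v$, where both sequences
remain exact after applying $\gr_\lambda$. Let $e$ generate $\ell$. It is
fixed by the semisimple group $G$. Write $\Lambda=w\Lambda_0$ as in (G3), with
$\Lambda_0=\gr_\lambda\Lambda$. Suppose $w=1+w_i+\cdots$, where $w_i$ has
weight $i>0$ and the dots denote terms of larger weight. The lattice
$w^{-1}\mathcal{W}$ is a representation of $\GL(\Lambda_0)$, so it is graded
and equals $\gr_\lambda\mathcal{W}$. It contains
$w^{-1}e=e-w_i\cdot e+\cdots$, whence
$\varphi(w_i)\in\gr^i_\lambda\mathcal{N}$. By exactness of the second graded
sequence, $\varphi(w_i)\in\gr_\lambda^i\mathcal{I}$. By the first,
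$\varphi(w_i)=\varphi(z)$ for some
$z\in\gr^i_\lambda\End(\Lambda)=\End(\Lambda_0)_i$. Then $w_i-z\in\g_i$.
Choose $u\in U(\lambda)(K_v)$ of the form $1+(w_i-z)+\cdots$. We get
$u^{-1}\Lambda=w'\Lambda_0$, where $w'=u^{-1}w(1+z)^{-1}$ differs from $1$ only
in weights larger than $i$. The hypothesis also holds for $u^{-1}\G_v$, so we
can iterate. Eventually $\Lambda=u\Lambda_0$ for some $u\in U(\lambda)(K_v)$,
and $u\lambda u^{-1}$ grades $\Lambda$.
\end{proof}

From now on we replace $\Lambda$ by $\Lambda\oplus E'\oplus E\oplus E''$, and
$V$ accordingly. The group $\G$ is still closed in $\GL(\Lambda)$. Define the
\emph{defect}
\begin{equation}\label{defect}
\delta(\Lambda,\lambda)=\sum_ii\left(\deg\gr_\lambda^iE'+
\deg\gr_\lambda^iE''-\deg\gr_\lambda^iE\right).
\end{equation}
Let $l_i$ be the degree of the torsion sheaf
$\mathrm{coker}(E_{\geq i}\to E''_{\geq i})$. It vanishes for $|i|$ large, and
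the expression in parentheses equals $l_i-l_{i+1}$. Hence
$\delta(\Lambda,\lambda)=\sum_il_i$. By Lemma \ref{strict}, \emph{the defect
is positive precisely when $\lambda$ is inadmissible at some place.}

Formula \eqref{defect} defines $\delta(L,\lambda)$ for any lattice $L$ in $V$
that is the direct sum of lattices in the four summands. This covers all
lattices obtained from $\Lambda$ by applying elements of $G(\A)$ and operators
$\gr_\mu$. We note three properties:
\begin{enumerate}
\item[(D1)] $\delta(L,\lambda)=\delta(\gr_\lambda L,\lambda)=
\delta(\gamma L,\gamma\lambda\gamma^{-1})$ for $\gamma\in G(K)$.
\item[(D2)] If $\mu$ grades $L$ and commutes with $\lambda$, then
$\delta(\gr_\lambda L,\mu)=\delta(L,\mu)$, as $\gr_\lambda$ preserves the
degree of each $\mu$-weight component.
\item[(D3)] If a split torus $S$ grades $L$, then $\delta(L,\cdot)$ is linear
on $X_*(S)$.
\end{enumerate}

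\section{Models and buildings}\label{local}

In this section $k=K_v$ and $\oo=\oo_v$, the residue field is $\kappa$, and we
write $\G$ and $\Lambda$ for $\G_v$ and $\Lambda_v$. Let $\breve k$ be the
maximal unramified extension of $k$, with ring of integers $\breve\oo$. We use
the following facts from Bruhat-Tits theory \cite{BT2,KP}:
\begin{enumerate}
\item[(B1)] A morphism between the generic fibers of smooth affine
$\oo$-schemes extends if it maps $\breve\oo$-points to $\breve\oo$-points.
\item[(B2)] Each facet $F$ of the building of $G_k$ defines a parahoric group
scheme $\G_F$. Let $\bar G_F$ be the reductive quotient of its special fiber.
The preimage in $\G_F(\breve\oo)$ of a proper parabolic $\kappa$-subgroup of
$\bar G_F$ is $\G_{F'}(\breve\oo)$, for a facet $F'$ of larger dimension.
\item[(B3)] Every parabolic $k$-subgroup contains a maximal $k$-split torus
whose apartment contains $F$. Such a torus extends to $\G_F$.
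\end{enumerate}
The bounded, Galois stable group $\G(\breve\oo)$ fixes a point of the building
of $G_k$. Since $\G$ has connected fibers, (B1) shows that the identity of $G$
extends to a homomorphism $\G\to\G_F$ for some facet $F$. We fix such an $F$
\emph{of maximal dimension}. By (B2), the image $H$ of $\G_\kappa$ in
$\bar G_F$ lies in no proper parabolic $\kappa$-subgroup. The field $\kappa$
is perfect, so the normalizer of a non-trivial smooth connected unipotent
$\kappa$-subgroup of $\bar G_F$ lies in such a parabolic subgroup
\cite[\S3]{BoTi}. Therefore $H$ is reductive.

\begin{lemma}\label{opposite}
If $\mu$ is a cocharacter of $\G_F$, and both $\mu$ and $-\mu$ are admissible
for $\G$, then $\mu$ is a cocharacter of $\G$.
\end{lemma}

\begin{proof}
We may work over $\breve\oo$. Choose cocharacters $\nu'$ and $\nu$ of $\G$
with $\nu'\sim\mu$ and $-\nu\sim-\mu$. By (G4), applied to a faithful
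representation of $\G_F$, these equivalences are given by integral points of
$U_{\G_F}(\mu)$ and $U_{\G_F}(-\mu)$. Denoting images in $\bar G_F$ by a bar,
we get $\bar\nu'\sim\bar\mu$ and $-\bar\nu\sim-\bar\mu$.

As $H$ is reductive, $P_H(\bar\nu')$ and $P_H(-\bar\nu)$ share a maximal
torus. We can conjugate $\bar\nu'$ into it by an element of $U_H(\bar\nu')$,
and this element lifts to $U_\G(\nu')(\breve\oo)$. The same applies to
$-\nu$. So we may assume that $\bar\nu'$ and $\bar\nu$ commute. In a faithful
representation of $\bar G_F$, take a common weight vector, of weights $i$ for
$\bar\nu'$ and $j$ for $\bar\nu$. Its $\bar\mu$-weights lie in the interval
$[i,j]$, so $i\leq j$. The weights of $\bar\nu'$ and $\bar\nu$ have the same
sum, so equality always holds. We conclude that $\bar\nu'=\bar\mu$. Write
$\nu'=w\mu w^{-1}$ with $w\in U_{\G_F}(\mu)(\breve\oo)$. Then $\bar w$
centralizes $\bar\mu$, whence $\bar w=1$.

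Fix $i$, and let $p$, $p'$ and $e$ be the projections of $V$ on the weights
$\geq i$ for $\nu$, $\nu'$ and $\mu$, respectively. Then $\ker p=\ker e$ and
$\mathrm{im}\,p'=\mathrm{im}\,e$, so that $pe=p$. The operator
$$b=1-p+pp'p=1+p\,(wew^{-1}-e)\,p$$
preserves $\Lambda$. We compute its determinant on another lattice
$\Lambda_F$, stable under the bounded group $\G_F(\breve\oo)$. By (B1), the
reduction of $\Lambda_F$ is a representation of the special fiber of $\G_F$.
The operators $p$ and $e$ preserve its subrepresentations, and $w$ acts
trivially on its composition factors. Hence $b$ is unipotent on this
reduction, and $\det b$ is a unit. It follows that $f=p'pb^{-1}$ preserves
$\Lambda$. Now $pf=p=pe$, the image of $f$ lies in that of $e$, and $p$ is
injective on the latter. Thus $e=f$. As $i$ is arbitrary, $\mu$ grades
$\Lambda$.
\end{proof}

\begin{proposition}\label{plocal}
Let $\theta$ be a non-zero $K$-cocharacter of $G$. The following statements
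are equivalent:
\begin{enumerate}
\item $\G$ is weakly parahoric.
\item Every cocharacter of some parahoric group scheme is a cocharacter of
$\G$.
\item Every $k$-cocharacter of $G$ is admissible.
\item Every $G(K)$-conjugate of $\theta$ or $-\theta$ is admissible.
\end{enumerate}
If $G_k$ is split, they hold if and only if $\G$ is parahoric.
\end{proposition}

\begin{proof}
Clearly (1) implies (2), and (3) implies (4). A cocharacter $\lambda$ is
conjugate under $P(\lambda)(k)$ into any given maximal $k$-split torus of
$P(\lambda)$. So (2) implies (3), by (B3).

Assume (4). The admissibility of $x\theta x^{-1}$ depends only on the open set
$\G(\oo)xP(\theta)(k)$. This set meets $G(K)$, since
$U(-\theta)(K)P(\theta)(k)$ is dense in $G(k)$. Hence all $G(k)$-conjugates of
$\theta$ are admissible, and likewise for $-\theta$. Let $\mu$ be a
cocharacter of $\G_F$. By (B3) and (G4), it lies in a maximal $k$-split torus
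$S$ that extends to $\G_F$. By Lemma \ref{opposite}, all $G(k)$-conjugates of
$\theta$ lying in $S$ are cocharacters of $\G$. They span
$X_*(S)\otimes\mathbb{Q}$, because $\theta$ has a non-zero component in every
$k$-simple factor, and the Weyl group of each factor acts irreducibly on its
cocharacters. So $\mu$ is a cocharacter of $\G$. This proves that $\G$ and
$\G_F$ have the same cocharacters, whence (1).

Assume further that $G_k$ is split, and take $S$ with $F$ in its apartment.
Let $\alpha$ be a root, and let $u\in U_\alpha(k)\cap\G_F(\oo)$. Choose
$\lambda\in X_*(S)$ positive on $\alpha$. Both $\lambda$ and $u\lambda u^{-1}$
are cocharacters of $\G$, so $u\in\G(\oo)$ by (G4). Now $\bar\F\subseteq
\breve\oo$, the root $\alpha$ maps $S(\bar\F)$ onto $\bar\F^*$, and
$\breve\oo$ is additively generated by $\bar\F\cdot\oo$. Hence $\G(\breve\oo)$
contains $U_\alpha(\breve k)\cap\G_F(\breve\oo)$. These groups and
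$S(\breve\oo)$ generate $\G_F(\breve\oo)$, so $\G=\G_F$ by (B1).
\end{proof}

\section{Cusps and the proof of Theorem \ref{t2}}\label{cusps}

We return to global models. Fix a place $\infty$ with a uniformizer $\pi$. For
a $K$-cocharacter $\lambda$, set
$a_\lambda=\lambda(\pi^{-1})\in G(K_\infty)\subseteq G(\A)$. Let $S$ be a
maximal $K$-split torus. A minimal parabolic subgroup $P_0\supseteq S$
determines a set $\Pi$ of $r$ simple roots. Write $\oo_\A=\prod_v\oo_v$.

\begin{lemma}\label{sector}
Fix $\G$ and $S$, and let $\lambda$ run over $X_*(S)$.
\begin{enumerate}
\item $h(a_\lambda\G)=\deg(\infty)\sum_{i>0}i\dim\g_i+O(1)$, where the $\g_i$
are the weight spaces for $\lambda$.
\item The bundles $\Lie(a_\lambda\G)$ take each isomorphism type a bounded
number of times.
\item There is a constant $c$ such that, if $\lambda\neq0$ and all its
positive weights on $\g$ are at least $c$, then every cocharacter of
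$a_\lambda\G$ takes values in $P(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\{x_j\}$ of $\g$ formed by $S$-weight vectors, of weights
$\alpha_j$. For an effective divisor $D$ independent of $\lambda$, we have
$$\bigoplus_j\oo_X\big(\langle\alpha_j,\lambda\rangle\infty-D\big)x_j
\subseteq\Lie(a_\lambda\G)\subseteq
\bigoplus_j\oo_X\big(\langle\alpha_j,\lambda\rangle\infty+D\big)x_j.$$
The Riemann-Roch theorem gives (1).

The determinant of an isomorphism $\Lie(a_\lambda\G)\to\Lie(a_\mu\G)$ has a
non-zero term. Hence there is a permutation $\tau$ with
$\langle\alpha_j,\lambda\rangle\leq\langle\alpha_{\tau(j)},\mu\rangle+2\deg D$
for every $j$. Since $\sum_j\alpha_j=0$, the differences
$\langle\alpha_j,\lambda\rangle-\langle\alpha_{\tau(j)},\mu\rangle$ are
bounded. This proves (2).

For (3), let $\mathfrak{u}=\Lie U(\lambda)$ and $d=\dim\mathfrak{u}$. In the
monomial basis of $\bigwedge^d\g$, the $\lambda$-weight of the line
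$\bigwedge^d\mathfrak{u}$ exceeds that of every other monomial by at least
$c$. If $c>2d\deg D$, every global endomorphism of
$\bigwedge^d\Lie(a_\lambda\G)$ preserves this line, since the relevant matrix
entries are sections of line bundles of negative degree. This applies to the
weight projections of a cocharacter $\mu$ of $a_\lambda\G$. So $\mu$
normalizes $\mathfrak{u}$. On geometric points, the normalizer of
$\mathfrak{u}$ is $P(\lambda)$, as any larger parabolic subgroup contains a
reflection taking a root in $\mathfrak{u}$ to its opposite.
\end{proof}

\begin{lemma}\label{twist}
Let $\lambda\neq0$ be a $K$-cocharacter. For $n$ large, every torus of
$a_{n\lambda}\G$ is conjugate under $U(\lambda)(K)$ to a torus that commutes
with $\lambda$ and grades $\gr_\lambda\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{sector}(3), such a torus lies in $P(\lambda)$. Being $K$-split,
it has the form $\gamma S'\gamma^{-1}$ with $\gamma\in U(\lambda)(K)$ and
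$S'\subseteq Z(\lambda)$. By (G1) and (G2), $S'$ grades
$\gr_\lambda(\gamma^{-1}a_{n\lambda}\Lambda)=a_{n\lambda}\gr_\lambda\Lambda$,
and it commutes with $a_{n\lambda}$.
\end{proof}

\begin{lemma}\label{deep}
Assume that $\G$ is weakly parahoric. There is a constant $c$ with the
following property: if $\lambda\in X_*(S)$ is dominant and
$\langle\alpha,\lambda\rangle\geq c$ for all $\alpha$ in a subset
$I\subseteq\Pi$, then $a_\lambda\G$ has split rank at least $|I|$.
\end{lemma}

\begin{proof}
Fix $I$. Let $S_I\subseteq S$ be the torus of dimension $|I|$ annihilated by
$\Pi\smallsetminus I$. Choose $\theta\in X_*(S_I)$ that is positive on $I$ and
separates the weights of $S_I$ on $V$. Set $U=U(\theta)$, and write
$U(\A)\cap\G(\oo_\A)=W_\infty\times W'$, where $W_\infty\subseteq U(K_\infty)$.
As $U$ is split unipotent, $U(\A)/U(K)$ is compact and $U(K_\infty)U(K)$ is
dense in $U(\A)$. Hence $U(\A)=(C\times W')U(K)$ for a compact set
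$C\subseteq U(K_\infty)$. All roots in $U$ are at least $c$ on $\lambda$, so
$a_\lambda^{-1}Ca_\lambda\subseteq W_\infty$ when $c$ is large. Therefore
$$U(\A)=\big(U(\A)\cap(a_\lambda\G)(\oo_\A)\big)\,U(K).$$
By Proposition \ref{plocal}, there is $u\in U(\A)$ such that
$u_v\theta u_v^{-1}$ is a cocharacter of $(a_\lambda\G)_v$ for all $v$. Here
we take $u_v=1$ for almost all $v$. Write $u=w\gamma$ according to the
displayed formula. Then $\gamma\theta\gamma^{-1}$ is a cocharacter of
$a_\lambda\G$. By the choice of $\theta$, the torus $\gamma S_I\gamma^{-1}$
also grades $a_\lambda\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Reduction theory \cite{Harder1}, \cite[I.2.1]{MW} gives a compact set
$\Omega\subseteq G(\A)$ such that
$$G(\A)=G(K)\cdot\{a_\lambda\mid\lambda\in X_*(S)\text{ dominant}\}
\cdot\Omega.$$
Indeed, in a Siegel set, conjugation by $a_\lambda^{-1}$ keeps the compact
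part of $P_0(\A)$ bounded. We cover $\Omega$ by finitely many cosets
$b_j\G(\oo_\A)$. Then every class contains a model $a_\lambda b_j\G$ with
$\lambda$ dominant. Parts (1) and (2) of Lemma \ref{sector} give
$N_r(T)\asymp T^r$.

Assume that $\G$ is weakly parahoric. If $a_\lambda b_j\G$ has split rank at
most $s$, Lemma \ref{deep} shows that at most $s$ of the coordinates
$\langle\alpha,\lambda\rangle$, for $\alpha\in\Pi$, exceed a fixed constant.
If moreover $h\leq T$, all coordinates are $O(T)$. Hence $N_s(T)=O(T^s)$.

Assume that $\G$ is not weakly parahoric. By Proposition \ref{plocal}, some
$K$-cocharacter $\theta$ is inadmissible at some place. We choose $S$ and $P_0$
so that $\theta\in X_*(S)$ and $P_0\subseteq P(\theta)$. Take $\lambda$ with
all its coordinates large. By Lemma \ref{sector}(3), every torus of
$a_\lambda\G$ lies in $P_0$. A torus of dimension $r$ would be conjugate to $S$
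under $P_0(K)$, and so would contain a cocharacter equivalent to $\theta$.
This is impossible, since $\theta$ is still inadmissible for $a_\lambda\G$.
So all these models are non-split, and $N_{r-1}(T)\gg T^r$ by
Lemma \ref{sector}.
\end{proof}

\begin{remark}\label{counting}
All upper bounds in this work hold for the double cosets in
$G(K)\backslash G(\A)/\G(\oo_\A)$, and all lower bounds hold for the
isomorphism types of the bundles $\Lie(a\G)$. So the results apply to any
equivalence relation between these two, such as conjugacy of orders.
\end{remark}

\section{Minimal degenerations}\label{degen}

For an $X$-lattice $L$ in $V$, let $\End(L)$ be the finite dimensional
$\F$-algebra of its global endomorphisms. Let $\Aut_G(L)$ be the reduced
algebraic $\F$-group of the units of $\End(L)\otimes\bar\F$ that lie in
$G(K\otimes_\F\bar\F)$. The \emph{size} of $L$ is
$$\sigma(L)=\big(\dim\End(L),\ \dim\Aut_G(L)\big)\in\mathbb{N}^2.$$
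It is invariant under $G(K)$. We order sizes lexicographically, so that they
are well ordered. The proof of the next lemma combines an argument of Miyata
\cite{Miyata} with one of Bate, Martin, R\"ohrle and Tange
\cite[Thm.~3.3]{BMRT}.

\begin{lemma}\label{size}
Let $\lambda$ be a $K$-cocharacter of $G$, and let $L_0=\gr_\lambda L$. Then
$\sigma(L)\leq\sigma(L_0)$. If equality holds, then $L=\gamma L_0$ for some
$\gamma\in U(\lambda)(K)$. If, in addition, a cocharacter $\mu$ of $G$ grades
$L$ and commutes with $\lambda$, we can take $\gamma\in Z(\mu)$.
\end{lemma}

\begin{proof}
By (G3), $\gr_\lambda\mathcal{E}nd(L)=\mathcal{E}nd(L_0)$. So the graded
algebra of $\End(L)$ embeds in $\End(L_0)$, and
$\dim\End(L)\leq\dim\End(L_0)$. We may assume equality. Then
$\End(L)_{\geq0}\to\End(L_0)_0$ is surjective, with nilpotent kernel. Lift the
weight projections $p_i$ to orthogonal idempotents $p_i'$ with sum $1$, and
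set $w=\sum_ip_i'p_i\in U_{\GL(V)}(\lambda)(K)$. As $wp_i=p_i'w$, the lattice
$w^{-1}L$ is graded by $\lambda$. Hence $L=wL_0$.

By Chevalley's theorem, the semisimple group $G$ is the stabilizer of a vector
$e$ in a representation $W$ of $\GL(V)$ over $K$. Let $A$ be the unit group of
$\End(L_0)$, which is a smooth connected $\F$-group having $\lambda$ as a
cocharacter. It acts on the $\F$-vector space $W$, and $W$ is a union of finite
dimensional algebraic representations of $A$. Set $e_1=w^{-1}e$. The
stabilizers of $e$ and $e_1$ in $A$ are $\Aut_G(L_0)$ and $w^{-1}\Aut_G(L)w$.
Since $e_1\in e+W_{>0}$, we have $e=\lim_{t\to0}\lambda(t)e_1$. So either $Ae$
lies in the boundary of $Ae_1$, and $\sigma(L)<\sigma(L_0)$, or the two orbits
coincide.

Assume the latter. The set $U_A(\lambda)P_A(-\lambda)e$ is an open,
$\lambda$-stable neighborhood of $e$ in the orbit, so it contains $e_1$. Write
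$e_1=upe$ accordingly, over $\bar\F$. The vector $u^{-1}e_1=pe$ lies both in
$e+W_{>0}$ and in $W_{\leq0}$. Hence $e_1=ue$. The stabilizer $N$ of $e$ in
$U_A(\lambda)$ is connected, because $\lambda$ contracts it to the identity.
By Lang's theorem, we can take $u\in U_A(\lambda)(\F)$. Then $\gamma=wu$ fixes
$e$, so that $\gamma\in U(\lambda)(K)$, and $\gamma L_0=L$.

Finally, $\mu$ and $\gamma^{-1}\mu\gamma$ both grade $L_0$, and they agree
modulo $U(\lambda)$. So they are cocharacters of the connected solvable
$\F$-group $N\rtimes\mu(\Gm)$ that agree modulo $N$. Maximal tori in this
group are conjugate under $N(\F)$ \cite[19.2]{Borel}. Thus
$n\mu n^{-1}=\gamma^{-1}\mu\gamma$ for some $n\in N(\F)$, and we replace
$\gamma$ by $\gamma n$.
\end{proof}

\begin{lemma}\label{rotate}
Assume that $\G$ is indecomposable. Let $\lambda\neq0$ lie in a two
dimensional $K$-split torus $S'\subseteq G$ that grades
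$\Lambda_0=\gr_\lambda\Lambda$. Then there are a lattice $L\in G(K)\Lambda$ and
cocharacters $\lambda_1,\lambda_2\in X_*(S')$ such that:
\begin{enumerate}
\item $\lambda_1,\lambda_2$ are linearly independent, and $\lambda$ is a
combination of them with positive rational coefficients,
\item the lattices $L_j=\gr_{\lambda_j}L$ satisfy $\gr_\lambda L_j=\Lambda_0$
and $\sigma(L_j)<\sigma(\Lambda_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $L\in G(K)\Lambda$ satisfying $\gr_\lambda L=\Lambda_0$, set
$$C(L)=\{\nu\in X_*(S')\mid\gr_\nu L=\Lambda_0\}.$$
The lattice $\gr_\nu L$ depends only on the way $\nu$ orders the weights of
$S'$ on $V$. So there are finitely many possible sets $C(L)$, and we choose
$L$ with $C(L)$ maximal.

Choose $S'$-graded lattices $L^-\subseteq L\subseteq L^+$. Then $L/L^-$ is a
subspace of the finite dimensional $X^*(S')$-graded $\F$-vector space
$L^+/L^-$. Let $\sum_\chi q_\chi$ be the weight decomposition of its Pl\"ucker
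vector, and let $Q$ be the convex hull of the weights $\chi$ with
$q_\chi\neq0$. The Pl\"ucker vector of $(\gr_\nu L)/L^-$ is the sum of the
$q_\chi$ over the face of $Q$ where $\nu$ is minimal. No non-zero cocharacter
grades $L$, so $Q$ is a two dimensional polygon. As $S'$ grades $\Lambda_0$,
the face defined by $\lambda$ is a vertex. Hence $C(L)$ consists of the
lattice points in the interior of the normal cone at this vertex. Let
$\lambda_1$ and $\lambda_2$ be inner normals to the two edges meeting there.
Then (1) holds, and $\gr_\lambda L_j=\Lambda_0\neq L_j$.

Suppose that the inequality in (2) fails, say for $j=1$. By Lemma \ref{size},
$L_1=\gamma\Lambda_0$ with $\gamma\in U(\lambda)(K)\cap Z(\lambda_1)$. Every
$\nu\in C(L)$ has the form $x\lambda_1+y\lambda$ with $y>0$, so
$\gamma\in U(\nu)$. By (G1), $C(\gamma^{-1}L)$ contains $C(L)$. It also
contains $\lambda_1$, since
$\gr_{\lambda_1}(\gamma^{-1}L)=\gamma^{-1}L_1=\Lambda_0$. This contradicts
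maximality.
\end{proof}

\begin{proposition}\label{minimal}
Assume that $\G$ is indecomposable. Let $\mathcal{C}$ be either the set of all
non-zero $K$-cocharacters, or the set of those with
$\delta(\Lambda,\lambda)>0$. If $\lambda\in\mathcal{C}$ minimizes
$\sigma(\gr_\lambda\Lambda)$ on $\mathcal{C}$, then every $K$-cocharacter of $G$
that commutes with $\lambda$ and grades $\gr_\lambda\Lambda$ is a rational
multiple of $\lambda$.
\end{proposition}

\begin{proof}
Otherwise Lemma \ref{rotate} applies. Write $L=\gamma\Lambda$. Both
cocharacters $\gamma^{-1}\lambda_j\gamma$ give degenerations of $\Lambda$ of
size smaller than $\sigma(\Lambda_0)$. It suffices to show that one of them
lies in $\mathcal{C}$, which is clear in the first case. In the second case,
$\delta(\Lambda_0,\lambda)>0$ by (D1). So $\delta(\Lambda_0,\lambda_j)>0$ for
some $j$, by (D3). Finally, (D1) and (D2) give
$$\delta(\Lambda,\gamma^{-1}\lambda_j\gamma)=\delta(L,\lambda_j)=
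\delta(L_j,\lambda_j)=\delta(\Lambda_0,\lambda_j)>0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{t1} and Theorem \ref{t3}}\label{proofs}

We first show that indecomposable classes exist when $g\geq1$. This requires
two lemmas.

\begin{lemma}\label{degree}
Let $\lambda\neq0$ be a cocharacter of $\G$, and let $\La^+$ and $\La^-$ be
the parts of $\Lie\G$ of positive and negative weight. Then
$\deg\La^++\deg\La^-\leq0$. Equality implies that $\G$ is reductive.
\end{lemma}

\begin{proof}
Over a separable closure of $K$, choose a maximal torus containing $\lambda$.
For each root $\beta$ positive on $\lambda$, let $e_\beta$ and $e_{-\beta}$ be
the images of the standard nilpotent matrices under a homomorphism
$\mathrm{SL}_2\to G$ attached to $\beta$. The product
$\omega=\bigwedge_\beta(e_\beta\wedge e_{-\beta})$ does not depend on these
homomorphisms or on the order of the roots. It does not depend on the torus
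either, since $Z(\lambda)$ acts trivially on the line that it spans. So
$\omega$ is a non-zero rational section of $\det(\La^+\oplus\La^-)$ over $K$.
It suffices to prove, for each $v$, that
\begin{equation}\label{omega}
\det(\La^+_v\oplus\La^-_v)\subseteq\oo_v\,\omega,
\end{equation}
with equality only if $\G_v$ is reductive.

We use a known argument, cf.\ \cite[\S2]{Larsen}. Over a finite extension of
$\breve k$ that splits $G$, the bounded group $\G(\breve\oo)$ fixes the
barycenter of a facet. This point becomes special over a further finite
extension, whose ring of integers we denote by $\oo'$. As $G$ is adjoint, its
stabilizer is then $\G'(\oo')$ for a split reductive $\oo'$-model $\G'$. By
(B1), applied to the Weil restriction of $\G'$, the identity extends to a
homomorphism $\G_{\oo'}\to\G'$. The cocharacter $\lambda$ lies in a split
maximal torus of $\G'$, so the determinant of the part of $\Lie\G'$ of
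non-zero weight is $\oo'\omega$. This proves \eqref{omega}.

If equality holds, the maps $U_\G(\pm\lambda)\to U_{\G'}(\pm\lambda)$ are
\'etale, and therefore surjective, on the special fibers. Their targets
generate the special fiber of $\G'$, since $\lambda$ is non-trivial in every
simple factor. So the special fiber of $\G$ maps onto a semisimple group of
the same dimension. Hence it is semisimple.
\end{proof}

\begin{lemma}\label{reductive}
If $g\geq1$ and $\G$ is reductive, its genus contains an indecomposable model.
\end{lemma}

\begin{proof}
The group $G$ is quasi-split at every place, and so is its anisotropic kernel.
By Harder's theorem \cite{Harder3}, anisotropic absolutely simple groups over
global function fields have type $A$. Such a group is not quasi-split at every
place. Indeed, its underlying division algebra would be commutative, by the
Albert-Brauer-Hasse-Noether theorem, while hermitian forms in three or more
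variables over such fields are isotropic. Hence $G$ is quasi-split.

Reductive $\oo_v$-models of an adjoint group are all conjugate
\cite[2.5]{Tits}. So we may assume that $\G$ is the quasi-split form obtained
by twisting a pinned Chevalley group by a finite \'etale cover of $X$
\cite[\S7.2]{Conrad}. Let $P_0=TU_0$ be its generic Borel subgroup, and let
$S\subseteq T$ be the maximal split torus. It is a torus of $\G$. The bundle
$\La=\Lie\G$ is the sum of its $S$-weight bundles $\La_\alpha$, and these are
trivial on the cover. So they are semistable of degree $0$. For
$\alpha\in\Pi$, the pinning gives a non-zero global section of $\La_\alpha$.
As $g\geq1$, the Riemann-Roch theorem yields $H^1(X,\La_\alpha)\neq0$.

Let $\rho\in X_*(S)$ be the cocharacter taking the value $1$ on $\Pi$. Choose
$u\in U_0(\A)$ acting as $1+\sum_{\alpha\in\Pi}x_\alpha$ plus terms of larger
$\rho$-weight, where each $x_\alpha\in\g_\alpha\otimes\A$ has a non-zero class
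in
$$H^1(X,\La_\alpha)=(\g_\alpha\otimes\A)\Big/\Big(\g_\alpha+
\prod_v\La_{\alpha,v}\Big).$$
Let $\mu$ be a cocharacter of $u\G$. We claim that $P_0\subseteq P(\mu)$. The
same then holds for $-\mu$, so that $\mu=0$, and the result follows.

Multiplying $u$ on the left by an element of $U_0(K)$ does not change the
classes of the $x_\alpha$. By the Bruhat decomposition, we may thus assume that
$P(\mu)=P(\mu_0)$ with $\mu_0\in X_*(S)$. Let $\mathfrak{p}=\Lie P(\mu)$. The
bundle $u\La$ is semistable of degree $0$, since $\gr_\rho(u\La)=\La$. The
bundles $\mathfrak{p}\cap u\La$ and $\mathfrak{p}\cap\La$ are direct summands
of $u\La$ and $\La$, so both have degree $0$. The inclusion
$\gr_\rho(\mathfrak{p}\cap u\La)\subseteq\mathfrak{p}\cap\La$ is therefore an
equality. Apply this to the section $y_0=d\rho(1)$. At every place $v$, we
find $y=y_0+y_1+\cdots\in\La_v$, written in increasing $\rho$-weights, with
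$u_vy\in\mathfrak{p}\otimes K_v$. The component of weight one of $u_vy$ is
$y_1-\sum_\alpha x_{\alpha,v}$. If $\langle\alpha,\mu_0\rangle<0$ for some
$\alpha\in\Pi$, its $\alpha$-component vanishes. Then
$x_{\alpha,v}\in\La_{\alpha,v}$ for all $v$, a contradiction. So $\mu_0$ is
dominant, as claimed.
\end{proof}

\begin{proposition}\label{exist}
If $g\geq1$, every genus contains an indecomposable model.
\end{proposition}

\begin{proof}
Replacing $\G$ and $\Lambda$ by adelic images, we assume that
$\sigma(\Lambda)\leq\sigma(a\Lambda)$ for all $a\in G(\A)$. Suppose that $\G$
has a cocharacter $\lambda\neq0$. Set $U=U(\lambda)$,
$\mathcal{U}=U_\G(\lambda)$ and $d=\dim U$. For $u\in U(\A)$ we have
$\gr_\lambda(u\Lambda)=\Lambda$. By minimality and Lemma \ref{size},
$u\Lambda=\gamma\Lambda$ for some $\gamma\in U(K)$. Hence
$U(\A)=U(K)\,\mathcal{U}(\oo_\A)$.

Let $q=|\F|$. For the Tamagawa measure, $U(K)\backslash U(\A)$ has volume $1$,
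as $U$ is split unipotent \cite{Oesterle}. The group scheme $\mathcal{U}$ is
smooth, and its fiber at $v$ has $q^{d\deg v}$ rational points. So
$\mathcal{U}(\oo_\A)$ has volume $q^{d(1-g)+\deg\La^+}$. We conclude that
$\deg\La^+\geq d(g-1)\geq0$, and likewise for $\La^-$. By Lemma \ref{degree},
$\G$ is reductive, and Lemma \ref{reductive} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Statement (1) is the case $s=0$ of Theorem \ref{t2}, and (4) is contained in
Proposition \ref{plocal}.

For (2), we may assume that $\G$ is indecomposable and not weakly parahoric.
By Proposition \ref{plocal}, some $K$-cocharacter has positive defect. Among
these, choose $\lambda$ as in Proposition \ref{minimal}. Let $n$ be large, and
suppose that $a_{n\lambda}\G$ has a non-trivial torus. By Lemma \ref{twist}
and the choice of $\lambda$, this torus is the image of
$\gamma\lambda\gamma^{-1}$ for some $\gamma\in U(\lambda)(K)$. Then $\lambda$
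is admissible at every place for $a_{n\lambda}\G$, and therefore for $\G$.
This contradicts $\delta(\Lambda,\lambda)>0$. So $a_{n\lambda}\G$ is
indecomposable for all large $n$. By Lemma \ref{sector}, these models lie in
infinitely many classes.

Statement (3) follows from (1), (2) and Proposition \ref{exist} when $g\geq1$,
and from Theorem \ref{t2} when $r=1$.
\end{proof}

\begin{lemma}\label{middle}
Assume that $\G$ has a torus $S'$, maximal under inclusion, with
$0<\dim S'<r$. Then the genus contains infinitely many non-split classes.
\end{lemma}

\begin{proof}
Choose $\lambda\in X_*(S')$ whose centralizer is that of $S'$. A split torus
that commutes with $\lambda$ and grades $\Lambda$ lies in $S'$, by maximality.
By Lemma \ref{twist}, $a_{n\lambda}\G$ has split rank at most $\dim S'$ for
large $n$. We conclude by Lemma \ref{sector}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
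By Theorem \ref{t2}, finiteness implies that $\G$ is weakly parahoric, and the
converse holds when $r=1$. Assume that $r\geq2$, and that $\G$ is weakly
parahoric and non-split. If $\G$ is not indecomposable, Lemma \ref{middle}
gives infinitely many non-split classes. Otherwise, choose $\lambda$ by the
first case of Proposition \ref{minimal}. It is admissible at every place, so
$\gr_\lambda\Lambda=u\Lambda$ for some $u\in U(\lambda)(\A)$. The image of
$\lambda$ is a torus of $u\G$ that is maximal under inclusion, and
Lemma \ref{middle} applies again. This proves the first assertion. In case
(2) we have $g=0$ by Proposition \ref{exist}, so $X\cong\mathbb{P}^1$.

Now let $G$ be split, let $X=\mathbb{P}^1$, and let $\G$ be parahoric. Let $D$
be the sum of the places where $\G$ is not reductive. After an adelic
conjugation, each $\G_v$ is attached to a point $x_v$ in the apartment of $S$,
which is the origin for $v$ outside $D$.

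Suppose that $D$ is a sum of at most two points of degree one, say
$D\leq(0)+(\infty)$. We may assume that the identity extends to $\G'\to\G$,
where $\G'$ is Iwahori at $0$ and $\infty$, and is the Chevalley model
elsewhere. By the Birkhoff-Grothendieck decomposition \cite[Prop.~1.1]{HNY},
we have $G(\A)=G(K)\,N_G(S)(K_\infty)\,\G'(\oo_\A)$. So every model $a\G'$ is
split, and hence so is every model $a\G$.

Suppose that $D$ is not of this form. Fix a short simple root $\alpha$, all
roots being short in the simply laced case. The short roots generate the root
lattice and are conjugate under the Weyl group. So we may assume that
$\alpha(x_v)\notin\mathbb{Z}$ for every $v$ in $D$. As $G$ is adjoint,
$S'=\ker\alpha$ is a split torus. Its centralizer $M$ satisfies
$M/S'\cong\PGL_2$, and $M(\A)\to\PGL_2(\A)$ is onto. The images of the points
$x_v$ in the trees of $\PGL_2$ define an Eichler order $\mathfrak{E}$ of level
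$D$. By (B1), for $m\in M(\A)$, every cocharacter of $m\G$ with values in $M$
projects to a cocharacter of the model defined by $m\mathfrak{E}m^{-1}$. By
Theorem AB, we can choose $m$ so that this order is non-split. Then $S'$ is a
torus of $m\G$, maximal under inclusion, of dimension $r-1$. If $r=1$, the
model $m\G$ is non-split. If $r\geq2$, we apply Lemma \ref{middle}.
\end{proof}

\section{Computing the local condition for orders}\label{orders}

The group scheme $\Ra^*/\Gm$ is the open subscheme of the projective bundle of
lines in $\Ra$ where the reduced norm is invertible. So it is a model of
$G=\PGL_n(\Delta)$, and $r=n-1$. A cocharacter of $G$, over $K$ or $K_v$, lifts
to a map $t\mapsto\sum_it^ie_i$, where the $e_i$ are orthogonal idempotents
with sum $1$. It extends to the model at $v$ if and only if all the $e_i$ lie
in $\Ra_v$. Indeed, assume that it extends, and let $t\in\breve\oo^*$. Then
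$\sum_it^ie_i$ is a scalar multiple of a unit of $\Ra_v\otimes\breve\oo$.
Reduced norms show that the scalar is a unit, and we recover the $e_i$ by
interpolation in $t$. The converse is clear. This justifies
Example \ref{exorders}.

\begin{proof}[Proof of Theorem \ref{t4}]
The parahoric group schemes of $\PGL_m(\Delta_v)$ are those defined by
hereditary orders \cite{BTcl}. Every hereditary order contains a conjugate of
the order $\mathfrak{H}$ of matrices over $\mathfrak{O}$ that are upper
triangular modulo $\mathfrak{P}$. By condition (2) of Proposition \ref{plocal},
the model is weakly parahoric at $v$ if and only if $\Ra_v$ contains all the
idempotents of a conjugate of $\mathfrak{H}$. It remains to see that the
idempotents of $\mathfrak{H}$ generate the $\oo_v$-algebra $\Ra_v^0$.

Modulo $\mathfrak{P}$, their diagonal entries are $0$ or $1$, so they lie in
$\Ra_v^0$. Conversely, let $E_{ij}$ denote the matrix units. If $i\neq j$ and
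$xE_{ij}\in\mathfrak{H}$, then $E_{ii}$ and $E_{ii}+xE_{ij}$ are idempotents.
This gives all the off-diagonal entries. As $m\geq2$, their products give every
$\mathfrak{P}E_{ii}$. When $\Delta_v=K_v$, we have $\Ra_v^0=\mathfrak{H}$, and
the orders containing a conjugate of $\mathfrak{H}$ are the hereditary ones.
The last assertion follows from Remark \ref{counting}.
\end{proof}

We end by showing that neither ``weakly'' nor the alternative of having no
indecomposable class can be removed from Theorem \ref{t1}.

\begin{example}\label{exquat}
Let $\Delta\neq K$, and let $\Ra$ be an order in $\mathbb{M}_2(\Delta)$ that
equals $\Ra^0_v$ at one ramified place $v$ and is maximal elsewhere. Then
$\Ra^0_v$ is properly contained in $\mathfrak{H}$ and has the same radical, so
it is not hereditary. Nevertheless, the genus of $\Ra$ contains only finitely
many non-split classes, on any curve.
\end{example}

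\begin{example}\label{exnone}
Let $X=\mathbb{P}^1$, let $v$ be a point of degree one with uniformizer $\pi$,
and let $n\geq3$. Consider the genus of orders
$\mathcal{E}nd(L)\cap\mathcal{E}nd(\ker f)$ in $\mathbb{M}_n(K)$, where $L$ has
rank $n$ and $f:L\to\oo_v/\pi^2$ is surjective. These orders are not
hereditary, but none of them is indecomposable.

To see this, write $L=\bigoplus_j\oo_X(d_j)$ and $f=(f_j)$, with
$f_j\in\oo_v/\pi^2$. A change of splitting can add $f_i\phi$ to $f_j$, for any
$i\neq j$ and any section $\phi$ of $\oo_X(d_i-d_j)$. Choose $i$ with $d_i$
maximal among the indices for which $f_i$ is a unit. We can then make $f_j$
divisible by $\pi$ for all $j\neq i$. Among the non-zero $f_j$ with $j\neq i$,
if any, one with $d_j$ maximal can be used to cancel the others. At most two
components of $f$ remain, so $f_l=0$ for some $l$. The projection on the
summand $\oo_X(d_l)$ is a non-trivial idempotent of the order.
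\end{example}

\end{document}
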